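\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\centerline{\large\bf Increasing paths in high dimension}

\bigskip
\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Give each vertex of a graph $d$ independent continuous fitness values, and call a path accessible if all of them increase along it. On the $N$-ary tree, the longest accessible path from the root has about $eN^{1/d}$ steps. We show that among graphs of degree $N$, the tree is asymptotically the best and the complete graph is the worst. On the complete graph the length is about $c_dN^{1/d}$, where $c_d$ is the constant of Ulam's problem in dimension $d$. Bollob\'as and Winkler proved in 1988 that $c_d\to e$. We determine the rate:
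$$
c_d=e-\frac{2\pi^2e}{d^2\,\big(\log d+3\log\log d+O(1)\big)^2}.
$$
The same relative correction holds for the longest chain of Poisson points in the order defined by any convex cone, uniformly in the cone and in the direction. This includes the causal order of Minkowski space.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

Let $G$ be a simple graph with a root $\varnothing$, and let $d\ge1$. For two points of $\R^d$, we write $x\prec y$ if every coordinate of $y-x$ is positive. The root has the label $x_\varnothing=0$. The other vertices receive independent labels $x_\sigma$, uniform in $[0,1]^d$. A path $\varnothing,\sigma_1,\dots,\sigma_k$ is \emph{accessible} if
\begin{equation}
x_\varnothing\prec x_{\sigma_1}\prec\cdots\prec x_{\sigma_k}.
\end{equation}
We write $L(G)$ for the largest $k$ for which such a path exists.

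For $d=1$ this is the accessibility percolation of Nowak and Krug \cite{NK}. Vertices stand for genotypes, edges for mutations and labels for fitness. Under strong selection only beneficial mutations are fixed, so $L(G)$ is the greatest number of adaptive steps that the landscape allows. For $d\ge2$ a genotype has $d$ traits, or is tested in $d$ environments, and a mutation must be an improvement in each of them.

Trees are tractable because two lines of descent never meet again. Actual genotype spaces contain cycles; see \cite{HM,BBS16,SK} for the hypercube and other product graphs. We ask how much of the answer for the tree remains when lines of descent can merge.

\subsection{Main results}

We say that $G$ \emph{has degree $N$} if all its degrees are $N$ or $N+1$. This covers the $N$-regular graphs and the $N$-ary tree $T^{(N)}$. In such a graph, the expected number of accessible paths with $k$ steps is at most
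\begin{equation}\label{eq:first}
\frac{(N+1)^k}{(k!)^d}\le\Big(\frac{e^d(N+1)}{k^d}\Big)^k,
\end{equation}
which becomes small at $k\approx eN^{1/d}$. For $d=1$, Roberts and Zhao \cite{RZ} proved that $L(T^{(N)})/N\to e$, and Chen \cite{Chen} located the last generation at $eN-(\frac32+o(1))\log N$.

On the complete graph $K_{N+1}$, the quantity $L$ is the length of the longest chain among $N$ uniform points of $[0,1]^d$. Estimating it is Ulam's problem in dimension $d$. Hammersley \cite{Ham} for $d=2$, and Bollob\'as and Winkler \cite{BW} in general, proved that
$$
L(K_{N+1})/N^{1/d}\longrightarrow c_d\quad\text{in probability},
$$
for a constant $c_d$. Our first result says that these two graphs are the extreme cases.

\begin{theorem}\label{thm:graphs}
Fix $d\ge1$, and let $G_N$ be any rooted graph of degree $N$. For every $\eta>0$,
\begin{equation}
\lim_{N\to\infty}\P\Big(c_d-\eta\le \frac{L(G_N)}{N^{1/d}}\le e+\eta\Big)=1 .
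\end{equation}
The ratio tends in probability to $c_d$ for the complete graph, and to $e$ for the $N$-ary tree.
\end{theorem}

So $e-c_d$ is the largest loss that merging can cause. Clearly $c_1=1$, and $c_2=2$ by the work of Logan and Shepp \cite{LS} and of Vershik and Kerov \cite{VK}. No other value is known; see \cite{BGKM} for simulations. Bollob\'as and Winkler showed that
\begin{equation}\label{eq:BW}
\frac{d}{(d!)^{1/d}\,\Gamma(1+1/d)}\le c_d<e,
\end{equation}
so that $0<e-c_d\le(\frac e2+o(1))\frac{\log d}{d}$. We know of no later improvement on the order of these bounds. The next theorem gives the asymptotics of the gap.

\begin{theorem}\label{thm:ulam}
As $d\to\infty$,
\begin{equation}
c_d=e-\frac{2\pi^2e}{d^2(\log d+3\log\log d)^2}+O\Big(\frac1{d^2\log^3d}\Big).
\end{equation}
\end{theorem}

The correction does not depend on the coordinatewise order. By a \emph{cone} we mean a nonempty open convex cone $\Omega\subset\R^d$ whose closure contains no line. Given a cone, we now write $x\prec y$ if $y-x\in\Omega$. Let $\Pi$ be a Poisson process of intensity one in $\R^d$. For $x\in\Omega$, let $H(x)$ be the largest number of points of $\Pi$ in a chain $0\prec x_1\prec\cdots\prec x_k\prec x$. Chains can be concatenated, so the subadditive ergodic theorem gives
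\begin{equation}
\tau(x):=\lim_{r\to\infty}\frac{H(rx)}r=\lim_{r\to\infty}\frac{\E H(rx)}r\qquad\text{a.s.}
\end{equation}
The function $\tau$ is positively homogeneous and superadditive, hence concave. For the positive orthant, $\tau(1,\dots,1)=c_d$.

Call a linear form $\ell$ \emph{positive} if $\ell>0$ on $\overline\Omega\setminus\{0\}$, and set
\begin{equation}
V(x):=\inf_{\ell\text{ positive}}\vol\{z\in\Omega:\ell(z)\le\ell(x)\},\qquad
\tau_*(x):=\frac ed\,\big(d!\,V(x)\big)^{1/d}.
\end{equation}
Thus $V(x)$ is the least volume cut from the cone by a hyperplane through $x$. The first moment method gives $\tau\le\tau_*$; see (\ref{eq:firstcone}). For the orthant this is the bound $c_d\le e$. Our main theorem is the following.

\begin{theorem}\label{thm:cone}
There are universal constants $C_0$ and $d_0$ such that for every $d\ge d_0$, every cone $\Omega\subset\R^d$ and every $x\in\Omega$,
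\begin{equation}
\left|\,\frac{\tau(x)}{\tau_*(x)}-1+\frac{2\pi^2}{d^2(\log d+3\log\log d)^2}\,\right|\le\frac{C_0}{d^2\log^3d}.
\end{equation}
\end{theorem}

In particular, the limit shape $\{\tau\ge1\}$ lies between two dilates of the floating body $\{V\ge1\}$ whose ratio is $1+O(d^{-2}\log^{-3}d)$.

For the light cone $\{z:z^1>|(z^2,\dots,z^d)|\}$, the ordered set $\Pi$ is the random discrete spacetime studied by Brightwell and Gregory \cite{BrG}. Here $\tau(x)=\mu_d\vol\{z:0\prec z\prec x\}^{1/d}$, where the constant $\mu_d$ relates the length of the longest chain to proper time. It is known \cite{BB,BrG} that $\mu_2=2$ and that
$$
\frac{2^{1-1/d}}{\Gamma(1+1/d)}\le\mu_d\le\mu_d^*:=\frac ed\,(2^{d-1}d!)^{1/d}.
$$
These bounds tend to $2$ from opposite sides.

\begin{corollary}\label{cor:mink}
As $d\to\infty$,
$$
\mu_d=\mu_d^*\Big(1-\frac{2\pi^2}{d^2(\log d+3\log\log d)^2}+O\Big(\frac1{d^2\log^3d}\Big)\Big).
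$$
In particular $\mu_d=2+\frac1d\log\frac{\pi d}2+O(d^{-2}\log^2d)$, so $\mu_d>2$ for all large $d$.
\end{corollary}

\begin{remark}
The threshold $d_0$ produced by our proof is large, and we obtain nothing new about $c_3$ or $\mu_4$. We do not identify the term of order $d^{-2}\log^{-3}d$, which we expect to depend on the cone.
\end{remark}

Here is an informal account of the correction. The delay of a chain, relative to the first moment prediction, behaves like a centred random walk with variance $d$ per step. There are about $e^s$ chains with $t$ steps and delay $s$, but there is room for only about $t^{d/2}$ distinct endpoints. So a delay larger than $\frac d2\log t$ over $t$ steps opens no new possibilities. This in effect confines the walk to a strip, of width $dw$ say, at a cost of $\pi^2/(2dw^2)$ per step. The confined walk comes close to the walls once in about $dw^3$ steps. Hence $w=\frac12\log(dw^3)+O(1)$, which means that $w=W+O(1)$ with
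\begin{equation}\label{eq:W}
W:=\tfrac12(\log d+3\log\log d).
\end{equation}

Several ideas used here come from earlier work. Slowing down through confinement to a strip is the effect found by Brunet and Derrida \cite{BD}. It was proved for branching random walks in \cite{BeG,GHS}, and for increasing paths in sparse random graphs in \cite{MR}. The cubic time scale appears in \cite{BDMM,BBS13,Mai}, and the conditioned Brownian motion of Section \ref{ss:brown} is used in \cite{Mai}. Cook and Derrida \cite{CD} studied directed polymers in high dimension, non-rigorously, through approximation by trees. Martinsson \cite{Mar} showed on product graphs that the first moment bound fails when two points of a typical path are joined by many other paths. The second moment method for paths that follow a line is used in \cite{RZ,Chen}, and its combination with concentration goes back to Frieze \cite{Fri}. Uniformity in the cone rests on the entropy power inequality for the lower bound, and on the slicing theorem of Klartag and Lehec \cite{KL} for the upper bound.

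Section \ref{s:basic} collects the estimates on chains and on Brownian motion. Theorem \ref{thm:graphs} is proved in Section \ref{s:graphs}, except for the case of the tree, which is in Appendix \ref{s:tree}. Section \ref{s:crit} contains the proofs of Theorems \ref{thm:ulam} and \ref{thm:cone} and of Corollary \ref{cor:mink}.

The symbols $C_1,C_2,\dots$ denote positive universal constants. In Sections \ref{s:basic} and \ref{s:crit}, the constants in $O(\cdot)$ are universal too, and ``large'' means larger than a universal constant.

\section{Basic facts about chains}\label{s:basic}

\subsection{The associated random walk}

Fix a cone $\Omega\subset\R^d$. A positive form $\ell$ is \emph{normalized} if $\int_\Omega e^{-\ell(z)}dz=e^{-d}$. Every positive form has exactly one normalized multiple. By homogeneity, a normalized form satisfies
\begin{equation}\label{eq:cap}
\vol\{z\in\Omega:\ell(z)\le r\}=\frac{(r/e)^d}{d!},\qquad r\ge0,
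\end{equation}
and therefore
\begin{equation}\label{eq:taustar}
\tau_*(x)=\inf\{\ell(x)/d:\ \ell\text{ normalized}\}.
\end{equation}

Fix a normalized form $\ell$. Let $(X_j)_{j\ge0}$ be the random walk from $0$ whose steps have the density
$$
p(z):=e^{d-\ell(z)}1_\Omega(z),
$$
and put $S_j:=\ell(X_j)-jd$. By (\ref{eq:cap}), $\ell(X_1)$ has the Gamma law of parameter $d$. So $S_j$ may be viewed as the sum of the first $jd$ terms of a sequence of independent centred standard exponential variables. In particular,
\begin{equation}\label{eq:mgf}
\E\, e^{uS_j}=\Big(\frac{e^{-u}}{1-u}\Big)^{jd}\le e^{u^2jd},\qquad |u|\le\tfrac12 .
\end{equation}

A \emph{$k$-chain} is a sequence $\gamma=(x_1,\dots,x_k)$ with $0=x_0\prec x_1\prec\cdots\prec x_k$. We write $S_j(\gamma):=\ell(x_j)-jd$, and we drop $\gamma$ when it is clear. The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that for measurable $f\ge0$,
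$$
\E\sum_{x_1,\dots,x_k\in\Pi\text{ distinct}}f(x_1,\dots,x_k;\Pi)=\int\E f\big(x_1,\dots,x_k;\Pi\cup\{x_1,\dots,x_k\}\big)\,dx_1\cdots dx_k .
$$
Since $1_\Omega(z)=e^{\ell(z)-d}p(z)$, it gives the following identity for sums over the $k$-chains of $\Pi$:
\begin{equation}\label{eq:many}
\E\sum_{\gamma\subset\Pi}f(\gamma)=\E\big[e^{S_k}f(X_1,\dots,X_k)\big].
\end{equation}
For instance,
\begin{equation}\label{eq:firstcone}
\P(H(x)\ge k)\le\E\big[e^{S_k};\,\ell(X_k)\le\ell(x)\big]=\frac{(\ell(x)/e)^{kd}}{(kd)!}\le\Big(\frac{\ell(x)}{kd}\Big)^{kd},
\end{equation}
which shows that $\tau\le\tau_*<\infty$.

\begin{lemma}\label{lem:kmt}
For large $d$, the walk $(S_j)$ can be coupled with a standard Brownian motion $B$ so that
$$
\P\Big(\sup_{0\le u\le d}\big|B_u-S_{\lfloor du\rfloor}/d\big|>1\Big)\le e^{-d/C_1}.
$$
\end{lemma}

\begin{proof}
By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, the first $m$ partial sums of independent centred standard exponentials can be coupled with a Brownian motion $\widetilde B$ so that the maximal error exceeds $C\log m+y$ with probability at most $Ce^{-y/C}$, for a universal $C$. Take $m=d^3$, $y=d/4$ and $B_u:=\widetilde B_{ud^2}/d$. Then $|B_{j/d}-S_j/d|\le\frac12$ for all $j\le d^2$, except with probability $Ce^{-d/(4C)}$. On each of the $d^2$ intervals $[j/d,(j+1)/d]$, the probability that $B$ moves more than $\frac12$ away from $B_{j/d}$ is at most $4e^{-d/8}$.
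\end{proof}

\subsection{The number of chains between two points}

Let $p_t$ be the density of $X_t$. For $z\in\Omega$, the expected number of chains $0\prec x_1\prec\cdots\prec x_{t-1}\prec z$ with $x_i\in\Pi$ is
\begin{equation}\label{eq:M}
M_t(z):=1_\Omega^{*t}(z)=e^{\ell(z)-td}\,p_t(z).
\end{equation}
To estimate $p_t$ we use three known results. Let $h(f):=-\int f\log f$ be the entropy of a probability density $f$ on $\R^d$, and let $f$ be log-concave.

\begin{itemize}
\item[(a)] The entropy power inequality and the maximality of Gaussian entropy \cite[Chapter 17]{CT} give, for every integer $t\ge1$,
$$
h(f)+\tfrac d2\log t\le h(f^{*t})\le\tfrac d2\log(2\pi et)+\tfrac12\log\det\Cov(f).
$$
\item[(b)] Fradelizi, Madiman and Wang \cite{FMW} proved that for every $\alpha>0$,
$$
\int f^\alpha\le\alpha^{-d}\exp\{(\alpha-1)(d-h(f))\}.
$$
This is the tangent line inequality at $\alpha=1$ for the concave function $\alpha\mapsto\log(\alpha^d\int f^\alpha)$.
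\item[(c)] By the slicing theorem \cite{KL}, $(\sup f)^2\det\Cov(f)\le C_2^d$. See \cite[Section 2.5]{BGVV} for the passage from convex bodies to log-concave densities.
\end{itemize}

\begin{lemma}\label{lem:density}
For every cone, every normalized form and every integer $t\ge1$:
\begin{itemize}
\item[(1)] $\sup p_t\le e^d\,t^{-d/2}$;
\item[(2)] $\P\big(p_t(X_t)>e^{-d/5}\big)\le e^{-d/200}$ if $t\ge2$;
\item[(3)] $\int\sqrt{p_t}\le(C_3t)^{d/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
The density $p$ is log-concave, and hence so is $p_t$. Put $h_t:=h(p_t)$. We have $h_1=\E S_1=0$ and $\sup p=e^d$. By (a) and (c),
$$
\tfrac d2\log t\le h_t\le\tfrac d2\log(2\pi C_2t/e).
$$
Letting $\alpha\to\infty$ in (b) gives $\sup p_t\le e^{d-h_t}$, which proves (1). By Markov's inequality and (b) with $\alpha=1.1$, the probability in (2) is at most
$$
e^{d/50}\int p_t^{1.1}\le\exp\Big\{d\Big(\frac1{50}-\log1.1+\frac1{10}-\frac{\log2}{20}\Big)\Big\}\le e^{-d/200}.
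$$
Finally, (b) with $\alpha=\frac12$ gives $\int\sqrt{p_t}\le2^de^{(h_t-d)/2}$, which proves (3).
\end{proof}

For the orthant the coordinates of $X_1$ are independent exponentials, and $\det\Cov(p)=e^{-2d}$. So Theorem \ref{thm:ulam} does not need (c).

\subsection{Typical paths: two Brownian estimates}\label{ss:brown}

A Brownian motion stays in a strip of width $w$ for a time $w^4$ with probability about $e^{-\pi^2w^2/2}$. The next two lemmas show that this cost changes by a factor $e^{O(w)}$ at most when the strip is replaced by a weaker constraint, or supplemented by a stronger one. We set
$$
\beta:=\tfrac32\pi^2,\qquad T:=w^4 .
$$

\begin{lemma}\label{lem:up}
Let $w\ge4$ be an integer and $B_0=0$. Let $A$ be the event that $B_v-B_u\le w-2$ whenever $0\le u\le v\le T$ and $v-u\le3w^3$. Then
$$
\E\big[e^{\beta B_T};A\big]\le\exp\Big\{-\frac{\pi^2}2w^2+C_4w\Big\}.
$$
\end{lemma}

\begin{proof}
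Divide $[0,T]$ into $w$ consecutive periods of length $w^3$. Let $m_i$ be the minimum of $B$ over the $i$-th period, rounded down to an integer, and let $m_i'$ be the maximum, rounded up. On $A$ we have $m_i'\le m_j+w$ whenever $j\ge1$ and $i-j\in\{1,2\}$. Hence the integers
$$
\Delta_i:=m_i-m_{i-1}\quad(i\ge2),\qquad g_i:=w+\min(m_{i-1},m_{i-2})-m_i'\quad(i\ge3)
$$
satisfy $\Delta_i\le w$ and $g_i\ge0$. Moreover $m_1\le0$, and the ranges $R_i:=m_i'-m_i$ satisfy
\begin{equation}\label{eq:range}
w-R_i=g_i+\Delta_i+\Delta_{i-1}^+,\qquad i\ge3.
\end{equation}

We split $A$ according to the values of $m_1$, $\Delta_2,\dots,\Delta_{w-1}$ and $g_3,\dots,g_{w-1}$. These values determine the intervals $[m_i,m_i']$ for $3\le i\le w-1$. The semigroup of Brownian motion killed outside an interval of length $R$ has norm $e^{-\pi^2u/(2R^2)}$ on $L^2(\R)$ at time $u$. The density of $B_{2w^3}$ has $L^2$ norm at most $1$. So a given list of values has probability at most
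$$
\sqrt{R_{w-1}}\ \prod_{i=3}^{w-1}\exp\Big\{-\frac{\pi^2w^3}{2R_i^2}\Big\}
\le\sqrt{w+|\Delta_{w-1}|}\ \exp\Big\{-\frac{\pi^2}2w(w-3)-\pi^2\sum_{i=3}^{w-1}(w-R_i)\Big\}.
$$
Here we bounded the convex function $R\mapsto R^{-2}$ from below by its tangent at $w$.

On $A$ we also have $B_T\le w+m_{w-1}=w+m_1+\sum_{i=2}^{w-1}\Delta_i$. Using (\ref{eq:range}) and the identity $\frac32\Delta-\Delta-\Delta^+=-\frac12|\Delta|$, we get
$$
\beta B_T-\pi^2\sum_{i=3}^{w-1}(w-R_i)
\le\beta w+\pi^2(\Delta_2+\Delta_{w-1}^+)-\beta|m_1|-\pi^2\sum_{i=3}^{w-1}g_i-\frac{\pi^2}2\sum_{i=2}^{w-1}|\Delta_i| .
$$
The first two terms on the right add up to at most $(\beta+2\pi^2)w$. The sum over all lists is thus bounded by $e^{-\pi^2w^2/2+O(w)}$ times a product of fewer than $2w$ series. One of these series is $O(\sqrt w)$ and the others are $O(1)$.
\end{proof}

\begin{lemma}\label{lem:low}
There is a universal integer $D\ge1$ with the following property. For every large integer $w$ and every $y\in[-3,3]$, with probability at least $\exp\{-\frac{\pi^2}2w^2-C_5w\}$, a Brownian motion started at $y$ satisfies
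\begin{gather}
|B_u|<\frac w2\ \text{ on }[0,T],\qquad|B_u|<\frac w4\ \text{ on }[T-w^3,T],\qquad|B_T|\le1,\label{eq:B1}\\
B_v-B_u\le\max\Big\{\frac{3w}4,\ w+\frac12\log\frac{D(v-u)}{w^3}\Big\}\qquad\text{for all }0\le u<v\le T.\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $I:=(-w/2,w/2)$. By the sine expansion and the inequality $|\sin jx|\le j|\sin x|$, the transition density of Brownian motion killed outside $I$ is, at any time $u\ge w^2$, within a factor $1\pm10^{-3}$ of
\begin{equation}\label{eq:kernel}
\frac2w\,e^{-\pi^2u/(2w^2)}\cos\frac{\pi y}w\,\cos\frac{\pi z}w,\qquad y,z\in I.
\end{equation}
Let $\Q_y$ be the law of Brownian motion from $y$ conditioned to stay in $I$ forever. Up to a bounded stopping time $\zeta$, its density with respect to Wiener measure is
\begin{equation}\label{eq:taboo}
e^{\pi^2\zeta/(2w^2)}\,\frac{\cos(\pi B_\zeta/w)}{\cos(\pi y/w)}\,1_{\{B_u\in I\text{ for all }u\le\zeta\}} .
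\end{equation}

\emph{Step 1: approaching a wall.} For $1\le h\le w/3$, let $\zeta_h$ be the hitting time of $w/2-h$. We claim that
\begin{equation}\label{eq:hit}
\Q_0(\zeta_h\le s)\le C_6\,hs/w^3\qquad\text{for all }s>0.
\end{equation}
We have $\cos(\pi B_{\zeta_h}/w)\le\pi h/w$. For $s\le w^2$, formula (\ref{eq:taboo}) and Doob's inequality give the bound $e^{\pi^2/2}(\pi h/w)\cdot36s/w^2$. Next, by (\ref{eq:kernel}), Brownian motion from $0$ stays in $I$ until time $jw^2$ with probability at most $2e^{-j\pi^2/2}$. So (\ref{eq:taboo}) gives
$$
\Q_0\big(jw^2<\zeta_h\le(j+1)w^2\big)\le2e^{\pi^2/2}\,\pi h/w,\qquad j=0,1,2,\dots
$$
Summing over $j<s/w^2$ proves (\ref{eq:hit}) for $s>w^2$.

\emph{Step 2: fast crossings are rare.} Put $\sigma:=w^3/D$, and call a pair $u<v$ \emph{fast} if it violates the inequality in (\ref{eq:B2}). For a path in $I$, a fast pair satisfies $v-u<\sigma$. We show that if $D$ is a large enough universal integer, then
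\begin{equation}\label{eq:fast}
\Q_z\big(\text{there is a fast pair in }[0,2\sigma]\big)\le\tfrac1{16}\qquad\text{for all }z\in I.
\end{equation}
Given a fast pair, let $h$ be the smaller of $\lceil w/4\rceil$ and $\lceil\frac12\log\frac{\sigma}{v-u}\rceil$. Then $1\le h\le w/3$ and $B_v-B_u>w-h$. Consequently,
$$
B_u<-w/2+h,\qquad B_v>w/2-h,\qquad v-u\le s_h:=\sigma e^{-2(h-1)} .
$$
Fix $h$. Let $\xi_1<\xi_2<\cdots$ be the successive times at which $B$ completes an upcrossing of $[-w/2+h,0]$. One of them lies in $(u,v)$, and $B$ reaches $w/2-h$ within time $s_h$ after it.

By (\ref{eq:hit}), symmetry and the strong Markov property, each gap $\xi_{i+1}-\xi_i$ exceeds $w^3/(2C_6h)$ with conditional probability at least $\frac12$. So a time interval of this length contains at most two of the $\xi_i$ on average, and $[0,2\sigma]$ contains at most $2\lceil4C_6h\rceil$ on average. We apply (\ref{eq:hit}) again at each $\xi_i$. The probability in (\ref{eq:fast}) is then at most
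$$
\sum_{h\ge1}2\lceil4C_6h\rceil\,\frac{C_6h\,e^{-2(h-1)}}D,
$$
which is below $\frac1{16}$ for a suitable $D$.

\emph{Step 3: iteration.} We use the induction that proves the Lov\'asz local lemma. Let $A_i$ be the event that $[0,i\sigma]$ contains no fast pair. On $A_i\setminus A_{i+1}$ there is a fast pair in $[(i-1)\sigma,(i+1)\sigma]$. So by (\ref{eq:fast}) and the Markov property,
$$
\Q_y(A_i\setminus A_{i+1})\le\tfrac1{16}\Q_y(A_{i-1}),\qquad i\ge1 .
$$
Since $\Q_y(A_0)=1$ and $\Q_y(A_1)\ge\frac{15}{16}$, induction gives
$$
\Q_y(A_i)\ge\tfrac12\Q_y(A_{i-1})\quad\text{and}\quad\Q_y(A_i\setminus A_{i+1})\le\tfrac18\Q_y(A_i),\qquad i\ge1 .
$$
Let $J:=D(w-1)$, so that $J\sigma=T-w^3$. For $w\ge D$ we have $\sigma\ge w^2$. Then (\ref{eq:kernel}) and (\ref{eq:taboo}) show that $\Q_z(|B_\sigma|\le w/8)\ge\frac14$ for all $z\in I$. Therefore
$$
\Q_y\big(A_J,\ |B_{J\sigma}|\le w/8\big)\ge\big(\tfrac14-\tfrac18\big)\Q_y(A_{J-1})\ge2^{-J-2}.
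$$
By (\ref{eq:taboo}), an ordinary Brownian motion from $y$ realizes this event, and stays in $I$ until time $J\sigma$, with probability at least $2^{-J-3}e^{-\pi^2w^2/2}$.

Now apply (\ref{eq:kernel}) with $w/2$ in place of $w$. From any point of $[-w/8,w/8]$, the motion stays in $(-w/4,w/4)$ for the remaining time $w^3$ and ends in $[-1,1]$ with probability at least $e^{-2\pi^2w}/w$. In that case $B_v-B_u<3w/4$ whenever $v\ge T-w^3$, so no new fast pair appears.
\end{proof}

\section{Asymptotic behavior of $L(G_N)$: Proof of Theorem \ref{thm:graphs}}\label{s:graphs}

In this section $d$ is fixed and $\prec$ is the coordinatewise order. The upper bound follows from (\ref{eq:first}). The statement on the complete graph is the definition of $c_d$, and the tree is treated in Appendix \ref{s:tree}. We prove the lower bound by finding a copy of Ulam's problem inside $G_N$.

Fix $\eta\in(0,\frac12)$. We regard the first coordinate $z^1$ of a label $z$ as time, running from $0$ to $1-\eta$. As time runs, we \emph{select} vertices and give them \emph{heights}. The root is selected at time $0$, with height $0$. For $z\succ0$, let $v(z)$ be the selected vertex of greatest height among those whose label is $\prec z$. Ties go to the vertex selected first. A vertex $u$ is selected, at time $x_u^1$, if it is adjacent to $v(x_u)$. Its height is then one more than that of $v(x_u)$.

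A selected vertex of height $k$ ends an accessible path with $k$ steps. By (\ref{eq:first}) there are a.s.\ finitely many accessible paths, so the procedure is well defined. If $u$ and $u'$ are selected and $x_u\prec x_{u'}$, then $u'$ is higher than $u$. Hence $L(G_N)$ is at least the length of the longest chain in the set $\Xi$ of labels of selected vertices other than the root.

Let $R_v(s)$ be the number of neighbours $u$ of $v$ with $x_u^1\ge s$. Consider the filtration that reveals, at time $s$, all labels whose first coordinate is at most $s$. With respect to it, $\Xi$ has the predictable intensity
$$
\lambda(z)=\frac{R_{v(z)}(z^1)}{1-z^1}\le\frac{N+1}\eta,\qquad z\in(0,1-\eta]\times(0,1]^{d-1}.
$$
In particular, the mean number of selected vertices is at most $1+(N+1)/\eta$.

Call $v$ \emph{poor} if $R_v(s)<(1-\eta)(1-s)N$ for some $s\in(0,1-\eta]$. By the Dvoretzky--Kiefer--Wolfowitz inequality, this has probability at most $2e^{-\eta^4N}$ when $N$ is large enough. Let $E_v$ be the event that some vertex within distance $2$ of $v$ is selected. Until $E_v$ occurs, the procedure uses only labels of neighbours of vertices at distance at least $3$ from $v$. None of these neighbours is adjacent to $v$. So $E_v$ is independent of the event that $v$ is poor, and
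\begin{align*}
\P(\text{some poor vertex is selected})&\le2e^{-\eta^4N}\sum_v\P(E_v)\\
&\le2e^{-\eta^4N}(N+2)^2\Big(1+\frac{N+1}\eta\Big)\longrightarrow0 .
\end{align*}
Thus, with probability tending to one, $\lambda\ge\lambda_0:=(1-\eta)N$ everywhere.

Keep each point $z$ of $\Xi$ with probability $\min(1,\lambda_0/\lambda(z))$, and add points at rate $(\lambda_0-\lambda(z))^+$, using independent randomness. The resulting process has the deterministic intensity $\lambda_0$, so it is a Poisson process \cite[Theorem II.4.8]{JS}. With probability tending to one no point is added, and the process is contained in $\Xi$. It lives in a box and has $(1-\eta)^2N$ points on average. So the length of its longest chain, divided by $N^{1/d}$, tends to $c_d(1-\eta)^{2/d}$ in probability. As $\eta$ is arbitrary, the lower bound follows. \qed

\section{The criticality at $\log d+3\log\log d$}\label{s:crit}

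Recall the definition (\ref{eq:W}) of $W$. The theorems will follow from the next statement.

\begin{proposition}\label{prop:main}
For large $d$, every cone $\Omega\subset\R^d$ and every normalized form $\ell$,
\begin{equation}
\sup_{x\in\Omega}\frac{d\,\tau(x)}{\ell(x)}=1-\frac{\pi^2}{2d^2W^2}+O\Big(\frac1{d^2W^3}\Big).
\end{equation}
\end{proposition}

In terms of the delay $S_k$, we look for the least slope $\eps$ such that $\Pi$ contains long chains with $S_k\le\eps k$. In the next two subsections, $\Omega$ and $\ell$ are fixed and $d$ is large. Each subsection makes its own choice of an integer $w=W+O(1)$ and of $\eps$. In both we set
$$
n:=dT=dw^4 .
$$

\subsection{Extinction below the critical slope}

Take $w:=\lceil W+6+\frac12\log(3C_3)\rceil$. Since $w\le\log d$ for large $d$,
\begin{equation}\label{eq:wup}
w\ge6+\tfrac12\log(3C_3dw^3).
\end{equation}
Let $\theta:=1-\beta/d$. For $z\in\Omega$, let $q_t(z):=\P(H(z)\ge t-1)$. We count endpoints of chains rather than chains, by means of
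$$
\Phi:=\int_\Omega q_n(z)\,e^{-\theta(\ell(z)-nd)}dz=\E\sum_ye^{-\theta(\ell(y)-nd)} .
$$
The sum is over the points $y$ at which at least one $n$-chain of $\Pi$ ends, and the equality is the Mecke formula.

\begin{lemma}\label{lem:Phi}
We have $\Phi\le\exp\{-\frac{\pi^2}2w^2+C_7w\}$.
\end{lemma}

\begin{proof}
Call a pair of indices $a<b$ \emph{steep} for a chain if $b-a\le3dw^3$ and $S_b-S_a>d(w-4)$. Then $\Phi\le\Phi'+\Phi''$, where $\Phi'$ counts the endpoints of chains without a steep pair, and $\Phi''$ counts the endpoints of chains with one.

For $\Phi'$ we sum over all the chains. By (\ref{eq:many}),
$$
\Phi'\le\E\big[e^{\beta S_n/d};\ \text{no steep pair}\big].
$$
Use the coupling of Lemma \ref{lem:kmt}. If it succeeds, then $S_n/d\le B_T+1$, and the absence of steep pairs implies the event $A$ of Lemma \ref{lem:up}. On the event that it fails, we use the Cauchy--Schwarz inequality and (\ref{eq:mgf}). This gives
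$$
\Phi'\le\exp\Big\{\beta-\frac{\pi^2}2w^2+C_4w\Big\}+\exp\Big\{2\beta^2w^4-\frac d{2C_1}\Big\}.
$$

For $\Phi''$ we sum over the steep pair $a<b$ and over the points $x_1,\dots,x_a$ and $x_b,\dots,x_n$. Of the points in between, we record only that they exist. Write $t=b-a$ and $s(z)=\ell(z)-td$. The Mecke formula gives
$$
\Phi''\le\sum_{a,b}\E\big[e^{\beta S_a/d}\big]\,I_t\,\E\big[e^{\beta S_{n-b}/d}\big],
\qquad I_t:=\int_{\{z\in\Omega:\,s(z)>d(w-4)\}}q_t(z)\,e^{-\theta s(z)}dz,
$$
where $0\le a<b\le n$ and $t\le3dw^3$. By (\ref{eq:M}),
$$
q_t(z)\le\min(1,M_t(z))\le\sqrt{M_t(z)}=e^{s(z)/2}\sqrt{p_t(z)} .
$$
So by Lemma \ref{lem:density}(3) and (\ref{eq:wup}),
$$
I_t\le e^{-(\theta-1/2)d(w-4)}\,(3C_3dw^3)^{d/4}\le e^{\beta w-d}.
$$
With (\ref{eq:mgf}) we get $\Phi''\le n^2\exp\{\beta^2w^4+\beta w-d\}$. Since $w\le\log d$, both this bound and the second term in the bound on $\Phi'$ are less than $e^{-\pi^2w^2/2}$ for large $d$.
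\end{proof}

Define
$$
\eps:=\frac1d\Big(\frac{\pi^2}{2w^2}-\frac{C_7}{w^3}\Big)>0,
$$
so that $\Phi\le e^{-n\eps}$. Suppose that $\Pi$ contains a $jn$-chain with $S_{jn}\le\eps jn$, and consider its points $x_n,x_{2n},\dots,x_{jn}$. Each of the sets $\{z:x_{(i-1)n}\prec z\prec x_{in}\}$ contains a chain of $n-1$ points, and these sets are disjoint. By Markov's inequality, the Mecke formula and independence, the probability that such points exist is at most
$$
e^{\theta\eps jn}\,\Phi^j\le e^{-(1-\theta)\eps jn},
$$
which tends to $0$ as $j\to\infty$. For $x\in\Omega$ and $r=jn(d+\eps)/\ell(x)$, this shows that $\P(H(rx)\ge jn)\to0$. Hence $\tau(x)\le\ell(x)/(d+\eps)$. Since $w=W+O(1)$, this is the upper bound in Proposition \ref{prop:main}.

\subsection{Survival above the critical slope}

Now take $w:=\lfloor W-9-\frac12\log D\rfloor$. For large $d$ we have $w\ge\frac12\log d$, and $w\sim\frac12\log d$. Therefore
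\begin{equation}\label{eq:wlow}
w+7+\tfrac12\log D\le\tfrac12\log(dw^3),\qquad\tfrac34w+7\le\tfrac25\log d .
\end{equation}
Define
$$
\rho:=\exp\Big\{-\frac{\pi^2}2w^2-(C_5+1)w\Big\},\qquad
\eps:=\frac1d\Big(\frac{\pi^2}{2w^2}+\frac{C_5+1}{w^3}\Big),\qquad Y_j:=\frac{S_j-\eps j}d .
$$
Then $\rho=e^{-\eps n}$, and $\eps n=O(\log^2d)$ is at most $d/3$. We consider $k$-chains, where
$$
k:=Jn,\qquad J:=d^{10}.
$$
The sets of indices $\{in,\dots,(i+1)n\}$, $0\le i<J$, are called \emph{blocks}.

\medskip\noindent\emph{The weights.} Say that a real sequence $(y_0,\dots,y_n)$ is \emph{confined} if $|y_0|\le3$, $|y_n|\le3$, and
\begin{gather}
|y_j|\le\frac w2+2\ \text{ for all }j,\qquad|y_j|\le\frac w4+2\ \text{ for }j\ge n-dw^3,\label{eq:Y1}\\
y_b-y_a\le4+\max\Big\{\frac{3w}4,\ w+\frac12\log\frac{D(b-a)}{dw^3}\Big\}\qquad\text{for all }a<b.\label{eq:Y2}
\end{gather}
For $|y|\le3$, let $\rho(y)$ be the probability that $(y+Y_j)_{0\le j\le n}$ is confined, where $Y$ is computed from the random walk. When the coupling of Lemma \ref{lem:kmt} succeeds, $|Y_j-B_{j/d}|\le2$ for all $j\le n$. So Lemma \ref{lem:low} gives
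$$
\rho(y)\ge\exp\Big\{-\frac{\pi^2}2w^2-C_5w\Big\}-e^{-d/C_1}\ge\rho .
$$
For a $k$-chain, set $f_i:=\rho/\rho(Y_{in})$ if $(Y_{in},\dots,Y_{(i+1)n})$ is confined, and $f_i:=0$ otherwise. Then $0\le f_i\le1$. For the random walk,
\begin{equation}\label{eq:fi}
\E[f_i\mid X_0,\dots,X_{in}]=\rho\,1_{\{|Y_{in}|\le3\}},\qquad\text{and so}\qquad\E\prod_{i<J}f_i=\rho^J .
\end{equation}

If all the $f_i$ are positive, then $(Y_j)$ satisfies (\ref{eq:Y2}) for all $0\le a<b\le k$. To see this, suppose that no block contains both $a$ and $b$. If $b-a\ge dw^3$, the right side of (\ref{eq:Y2}) is at least $w+4$, which bounds $Y_b-Y_a$ by (\ref{eq:Y1}). Otherwise $a$ is within $dw^3$ of the end of a block, and (\ref{eq:Y1}) gives $Y_b-Y_a\le3w/4+4$. In view of (\ref{eq:wlow}), we obtain for $t=b-a\ge1$ that
\begin{equation}\label{eq:incr}
S_b-S_a\le d(w+4)+\eps t,\qquad\text{and}\qquad S_b-S_a\le\frac d2\log t-2d\quad\text{if }d^{4/5}<t\le n.
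\end{equation}

Shorter increments need a separate condition. Call a $k$-chain \emph{typical} if, whenever $1\le b-a\le d^{4/5}$,
\begin{equation}\label{eq:typ}
|S_b-S_a|\le d/10,\qquad\text{and}\qquad p_{b-a}(x_b-x_a)\le e^{-d/5}\quad\text{if }b-a\ge2 .
\end{equation}
Finally, define
$$
F(\gamma):=1_{\{\gamma\text{ is typical}\}}\prod_{i<J}f_i(\gamma),\qquad Z=Z(\Pi):=\sum_{\gamma\subset\Pi}F(\gamma),
$$
where the sum is over $k$-chains.

\begin{lemma}\label{lem:m1}
We have $\E Z\ge\frac12e^{-3d}$.
\end{lemma}

\begin{proof}
By (\ref{eq:mgf}) with $u=\pm1/(20t)$, we have $\P(|S_t|>d/10)\le2e^{-d/(400t)}$. Together with Lemma \ref{lem:density}(2), this shows that the random walk violates (\ref{eq:typ}) at a given pair $a<b$ with probability at most $3\exp\{-d^{1/5}/400\}$. The steps between $a$ and $b$ belong to at most two consecutive blocks. We bound the $f_i$ of these blocks by $1$, and apply (\ref{eq:fi}) to the others. It follows that
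$$
\E F(X_1,\dots,X_k)\ge\rho^J-3k^2\rho^{J-2}\exp\{-d^{1/5}/400\}\ge\tfrac12\rho^J .
$$
If $F>0$, then $e^{S_k}\ge e^{\eps k-3d}=\rho^{-J}e^{-3d}$. The lemma follows from (\ref{eq:many}).
\end{proof}

\begin{lemma}\label{lem:m2}
We have $\E Z^2\le2(k+1)\,\rho^{-1}e^{d(w+4)}\,\E Z$.
\end{lemma}

\begin{proof}
By the Mecke formula, $\E Z=\int F(\gamma)\,d\gamma$ and $\E Z^2=\int F(\gamma)\,\E Z(\Pi\cup\gamma)\,d\gamma$. So we fix $\gamma=(x_1,\dots,x_k)$ with $F(\gamma)>0$, and we bound $\E Z(\Pi\cup\gamma)$.

Let $\gamma'=(x'_1,\dots,x'_k)$ be a $k$-chain of $\Pi\cup\gamma$. Its \emph{pattern} consists of the indices
$$
0=a_0<a_1<\cdots<a_m\le k,\qquad0=b_0<b_1<\cdots<b_m\le k
$$
of the points $x'_{b_i}=x_{a_i}$ that it shares with $\gamma$. By the Mecke formula again, the contribution of a pattern is the Lebesgue integral of $F(\gamma')$ over the other points of $\gamma'$. We may assume that this integral is positive. Then the shared points satisfy (\ref{eq:incr}) and (\ref{eq:typ}) as points of $\gamma'$.

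The shared points cut $\gamma'$ into $m$ \emph{bridges} and a final piece. We bound $F(\gamma')$ by $1_{\{|Y_k(\gamma')|\le3\}}$ times the product of some of the $f_j(\gamma')$, specified below. Each factor that we keep belongs to a block inside a single piece. The integral then splits into one factor for each piece.

Consider the $i$-th bridge. Put $t:=b_i-b_{i-1}$, $z:=x_{a_i}-x_{a_{i-1}}$ and $s:=\ell(z)-td$. If $t\le n$, we keep no $f_j$ in this bridge, so its factor is $M_t(z)=e^sp_t(z)$. There are four cases.

\begin{itemize}
\item If $t=1$, the factor is $1$. By (\ref{eq:typ}), $\ell(z)\le1.1d$, while each step of $\gamma$ increases $\ell$ by at least $0.9d$. So $a_i-a_{i-1}=1$.

\item If $2\le t\le d^{4/5}$, the factor is at most $e^{d/10}e^{-d/5}=e^{-d/10}$, by (\ref{eq:typ}).

\item If $d^{4/5}<t\le n$, the factor is at most $t^{d/2}e^{-2d}\cdot e^dt^{-d/2}=e^{-d}$, by (\ref{eq:incr}) and Lemma \ref{lem:density}(1).

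\item If $t>n$, we keep the $f_j$ of the blocks contained in $[b_{i-1},b_i-n]$. There are at least $t/n-3$ of them. The factor equals $e^s\,\E[\,p_n(z-X_{t-n})\prod_jf_j]$, where the $f_j$ are computed from the walk $x_{a_{i-1}}+X$, started at index $b_{i-1}$. By (\ref{eq:fi}), (\ref{eq:incr}) and Lemma \ref{lem:density}(1), this is at most
$$
e^{d(w+4)+\eps t}\cdot e^dn^{-d/2}\cdot\rho^{t/n-3}=\rho^{-3}\exp\Big\{d\Big(w+5-\frac12\log n\Big)\Big\}\le e^{-d}.
$$
The last inequality uses $\rho^{-3}\le e^d$ and $\frac12\log n\ge w+7$, which follows from (\ref{eq:wlow}).
\end{itemize}

The final piece has $t:=k-b_m$ steps. We keep the $f_j$ of all the blocks that it contains, and there are at least $t/n-1$ of them. Since $Y_k-Y_{b_m}\le w+4$, its factor is at most
$$
e^{d(w+4)+\eps t}\rho^{t/n-1}=\rho^{-1}e^{d(w+4)} .
$$

A pattern is determined by the $m$ pairs $(a_i-a_{i-1},b_i-b_{i-1})\in\{1,\dots,k\}^2$. The pair $(1,1)$ has factor $1$, and every other pair that can occur has factor at most $e^{-d/10}$. Hence
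$$
\E Z(\Pi\cup\gamma)\le\rho^{-1}e^{d(w+4)}\sum_{m=0}^k\big(1+k^2e^{-d/10}\big)^m\le2(k+1)\,\rho^{-1}e^{d(w+4)},
$$
because $k\le d^{12}$ and $d$ is large.
\end{proof}

Let $r:=k(d+\eps)+4d$, and let $H_r$ be the length of the longest chain of $\Pi$ in the bounded set $\{z\in\Omega:\ell(z)<r\}$. If $Z>0$, then $H_r\ge k$. So the two lemmas give
\begin{equation}\label{eq:PZ}
\P(H_r\ge k)\ge\frac{(\E Z)^2}{\E Z^2}\ge e^{-d^2}.
\end{equation}

\medskip\noindent\emph{From a small probability to the mean.} Being a chain is a hereditary property of a set of points. For the size $H$ of the largest subset with a hereditary property, among finitely many independent points, Boucheron, Lugosi and Massart \cite{BLM} proved that
$$
\P(H\ge\E H+u)\le\exp\Big\{-\frac{u^2}{2\E H+2u/3}\Big\},\qquad u>0 .
$$
This applies to $H_r$. Indeed, a Poisson process on a set of volume $v$ is the limit of $m$ independent uniform points, each present with probability $v/m$, and the means converge as well. If $\E H_r<k$, we take $u=k-\E H_r$ and compare with (\ref{eq:PZ}). In every case,
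\begin{equation}\label{eq:mean}
\E H_r\ge k-d\sqrt{2k}.
\end{equation}

\medskip\noindent\emph{Concatenation.} Choose measurably a chain attaining $H_r$. Multiplying its last point by a scalar greater than $1$, we get a point $y_1\in\Omega$ with $\ell(y_1)=r$ that lies above the whole chain. If the chain is empty, let $y_1$ be a fixed point of $\Omega$ with $\ell(y_1)=r$. Now repeat the construction with $y_1$ as origin, and continue in this way. The $i$-th round uses only points in $\{(i-1)r<\ell<ir\}$. So the displacements $y_i$ and the lengths $H^{(i)}$ form i.i.d.\ pairs.

The vector $y_1$ is bounded, and its mean $\bar y$ lies in the open convex set $\Omega$. Let $\eta>0$. By the law of large numbers, almost surely $y_1+\cdots+y_j\prec(1+\eta)j\bar y$ for all sufficiently large $j$. For these $j$ we have $H((1+\eta)j\bar y)\ge H^{(1)}+\cdots+H^{(j)}$. Letting $j\to\infty$ and then $\eta\to0$, we get $\tau(\bar y)\ge\E H_r$. Since $\ell(\bar y)=r$ and $k\ge d^{10}$, inequality (\ref{eq:mean}) gives
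$$
\frac{d\,\tau(\bar y)}{\ell(\bar y)}\ge\frac{1-d\sqrt{2/k}}{1+\eps/d+4/k}\ge1-\frac\eps d-\frac3{d^4}.
$$
As $w=W+O(1)$, this is the lower bound in Proposition \ref{prop:main}. \qed

\subsection{Proof of Theorems \ref{thm:ulam} and \ref{thm:cone} and of Corollary \ref{cor:mink}}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Proposition \ref{prop:main}, for every cone and every normalized form $\ell$,
$$
\kappa_-\le\sup_{x\in\Omega}\frac{d\,\tau(x)}{\ell(x)}\le\kappa_+,\qquad\text{where}\quad\kappa_\pm:=1-\frac{\pi^2}{2d^2W^2}\pm\frac{C_8}{d^2W^3}.
$$
By (\ref{eq:taustar}), the upper bound gives $\tau\le\kappa_+\tau_*$.

For the converse, fix $x\in\Omega$. The function $\tau$ is finite, concave and homogeneous on the open cone $\Omega$. So there is a linear form $\ell_0$ with $\ell_0\ge\tau\ge0$ on $\Omega$ and $\ell_0(x)=\tau(x)$. Take a positive form $\ell_1$ and $\eta>0$. The form $\ell_0+\eta\ell_1$ is positive, so it equals $\lambda\ell$ for some $\lambda>0$ and some normalized $\ell$. Since $\tau\le\lambda\ell$ on $\Omega$, we have $d\lambda\ge\kappa_-$. Hence
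$$
\tau(x)+\eta\,\ell_1(x)=\lambda\,\ell(x)\ge\kappa_-\frac{\ell(x)}d\ge\kappa_-\tau_*(x).
$$
Let $\eta\to0$, and recall that $2W=\log d+3\log\log d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ulam}]
On the orthant, the form $\ell(z)=\sum_j\theta_jz^j$ with $\theta_j>0$ is normalized if and only if $\prod_j\theta_j=e^d$. By (\ref{eq:taustar}) and the inequality of arithmetic and geometric means, $\tau_*(1,\dots,1)=e$. Now apply Theorem \ref{thm:cone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mink}]
Let $\Omega$ be the light cone and $x=(1,0,\dots,0)$. By Lorentz invariance and homogeneity, a positive form $\ell(z)=\sum_j\theta_jz^j$ is normalized if and only if $\theta_1^2-\sum_{j\ge2}\theta_j^2$ equals a certain constant. So $\ell(x)=\theta_1$ is least when $\theta_2=\cdots=\theta_d=0$, and $V(x)=\vol\{z\in\Omega:z^1\le1\}$. The set $\{z:0\prec z\prec x\}$ consists of two copies of this truncated cone, each scaled by $\frac12$. Its volume is therefore $2^{1-d}V(x)$. This gives $\tau(x)/\tau_*(x)=\mu_d/\mu_d^*$, and Theorem \ref{thm:cone} applies. The last assertion follows from Stirling's formula, since $\mu_d^*=2(\pi d/2)^{1/(2d)}(1+O(d^{-2}))$.
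\end{proof}

\appendix
\section{An embedded branching process}\label{s:tree}

We complete the proof of Theorem \ref{thm:graphs} by treating the tree. For $d=1$ the result is due to Roberts and Zhao \cite{RZ}. The argument below adapts the one in \cite[Appendix A]{Chen} to $d$ traits.

Fix $\alpha\in(0,e)$ and $\eta\in(0,1)$. Choose an integer $a$ with $(a/\alpha)^a>a!$. Put $\delta:=a/(\alpha N^{1/d})$, and consider the cubes
$$
Q_i:=(\eta+i\delta,\ \eta+(i+1)\delta]^d,\qquad0\le i<\lfloor(1-\eta)/\delta\rfloor .
$$
Let $\sigma$ be a vertex of $T^{(N)}$ in generation $1+ia$. Call $\omega$ a \emph{successor} of $\sigma$ if it descends from $\sigma$, lies $a$ generations further, and the $a$ labels after $\sigma$ on the path to $\omega$ are increasing and belong to $Q_i$. Starting from any child of the root, the successors form a Galton--Watson process, which runs for as many generations as there are cubes. Its offspring mean is
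$$
m=\frac{(N\delta^d)^a}{(a!)^d}=\Big(\frac{(a/\alpha)^a}{a!}\Big)^d>1 .
$$
The number of successors is dominated by the $a$-th generation of a Galton--Watson process whose offspring law is binomial with parameters $N$ and $\delta^d$. As $N\delta^d$ does not depend on $N$, the variance of this number is bounded by some $v<\infty$, uniformly in $N$. By the second moment inequality, the process reaches any given generation with probability at least $(1+v/(m^2-m))^{-1}$.

The processes started from different children of the root are independent of each other and of the labels of these children. The number of children with label in $(0,\eta]^d$ tends to infinity in probability. So with probability tending to one,
$$
L(T^{(N)})\ge a\lfloor(1-\eta)/\delta\rfloor\ge(1-\eta)\alpha N^{1/d}-a .
$$
It remains to let $\alpha\uparrow e$ and $\eta\downarrow0$. \qed

\end{document}
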